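# Berezin Quantization for Quantum Flag Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correspondence principle is proved for the Jurčo–Šťovíček coherent states on every quantum flag manifold of every simple compact quantum group. The symbol map is inverted up to an error of order $q^m$, and the Toeplitz map is multiplicative up to an error of order $q^{2m}$, where $m$ measures the size of the highest weight. Both orders are optimal, and the estimates involve only first derivatives along simple roots. It follows that all quantum flag manifolds are compact quantum metric spaces and limits of matrix algebras. They are shown to depend continuously on $q\in(0,1]$ in the quantum Gromov–Hausdorff distance. The asymptotics of Clebsch–Gordan coefficients conjectured by Bhattacharjee, Giselsson and Neshveyev is also established, with explicit bounds.

## 1. Introduction

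Coherent states connect the operators in an irreducible representation of a compact Lie group with the functions on a flag manifold. Berezin's quantization [Be] rests on this connection. Its correspondence principle says that the matrix algebras recover the algebra of functions as the highest weight grows [BMS, La, R2].

Jurčo and Šťovíček [JS] carried the algebraic part of this theory over to the $q$-deformation of an arbitrary simple compact group $K$. They defined the coherent state and realized the representation space $\mathcal H_\lambda$ by antiholomorphic quantum functions with a reproducing kernel. They also proved that the symbol map $\sigma_\lambda:\mathrm{Lin}(\mathcal H_\lambda)\to\mathcal A_q(K_0\backslash K)$ is injective. They pointed to an interpretation as a Berezin quantization, but did not prove a correspondence principle. A $C^*$-algebraic account of such coherent states is given in [So]. Related algebraic star products are studied in [KST], and a quantum Berezin transform appears in [INT].

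To our knowledge, the analytic theory has been completed only for special families.

On the $C^*$-algebraic side, convergence of the matrix algebras in rank one goes back to Vaes and Vergnioux [VV]. Bhattacharjee, Giselsson and Neshveyev [BGN] reduced the general case to a conjecture on Clebsch–Gordan coefficients. They verified it for $SU(N)$ and for weights that are regular or multiples of $\omega_1$.

On the metric side, the Podleś sphere was treated in [AK, AKK]. Mikkelsen and Kaad [MK] proved that quantum projective spaces are compact quantum metric spaces. Kaad and Kyed [KK] have recently proved that these spaces vary continuously in $q$.

Here we treat all groups and all flag manifolds. Let $T_\lambda$ be the Toeplitz map defined by the reproducing kernel. Let $\ell(f)$ be the largest norm of a derivative of $f$ along a simple root, and let $m(\lambda)$ be the minimum of $(\lambda,\alpha_i)$ over the simple roots not belonging to $K_0$. Our main result, Proposition 6.1, states that for $0<q<1$
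$$
\|\sigma_\lambda T_\lambda(f)-f\|\le C\,q^{m(\lambda)}\ell(f),\qquad
\|T_\lambda(f^*g)-T_\lambda(f)^*T_\lambda(g)\|\le C\,q^{2m(\lambda)}\ell(f)\ell(g),
$$
with $C$ independent of $\lambda$, $f$ and $g$. Neither exponent can be improved. Because the estimates are uniform in $f$, they also yield the metric results.

Section 2 recalls the classical estimates, and Section 3 fixes conventions. Section 4 contains the key step, a spectral gap that is uniform over all representations. Sections 5 and 6 prove the main result and its optimality. Section 7 proves the behaviour conjectured in [BGN]. Sections 8 and 9 establish the metric property and the continuity in $q$ for all flag manifolds.

Some questions are left aside. We do not compute $C$, and it is not uniform as $q\to1$, so that limit needs a separate argument. The metric on the full matrix algebras is the quotient metric defined by $T_\lambda$. We make no claim about the spectra of Dirac operators, or about the joint limit in $q$ and $\lambda$ proposed in [JS].

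## 2. The classical estimates

Let $q=1$. The space $\mathcal H_{n\lambda}$ consists of holomorphic sections of a line bundle. Multiplication by a function $f$ splits into a holomorphic part, the Toeplitz operator $T(f)$, and an orthogonal remainder, the Hankel operator $J(f)$. One has
$$T(\bar fg)-T(f)^*T(g)=J(f)^*J(g).$$
The Kodaira–Hörmander estimate bounds $\|J(f)\|$ by a multiple of $n^{-1/2}\|\bar\partial f\|$; see [CP] for this approach to the correspondence principle. The Berezin transform $\sigma T$ is handled differently. It averages $f$ against a measure concentrated in a ball of radius about $n^{-1/2}$.

We shall find a quantum substitute for the Kodaira–Hörmander estimate. The argument with balls is not available, so we instead use the Hankel operator to bound the difference of two consecutive Berezin transforms. For $q<1$ these bounds form a convergent geometric series.

## 3. Preliminaries, conventions

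The standard facts in this section can be found in [NT1]. Let $K$ be compact, simple and simply connected. Denote by $\alpha_i$ the simple roots, by $\omega_i$ the fundamental weights and by $\rho$ the half sum of positive roots. Short roots have square length 2. Put
$$q=e^{-h},\quad q_i=q^{(\alpha_i,\alpha_i)/2},\quad [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\quad \mu_i=(\mu,\alpha_i^\vee),\quad \Omega(\mu)=(\mu,\mu+2\rho).$$
We assume $h>0$ unless $q=1$ is explicitly allowed. The letters $C,c$ denote positive constants depending only on $K$ and $q$. They can be chosen locally uniformly in $q\in(0,1)$.

Modules are finite dimensional unitary weight modules, and scalar products are antilinear in the first argument. The operator $q^{y}$ acts on vectors of weight $\mu$ by $q^{(y,\mu)}$. The quantized enveloping algebra has generators $E_i$, $F_i=E_i^*$ and $k_i=q^{\alpha_i/2}$, with
$$[E_i,F_j]=\delta_{ij}\frac{k_i^2-k_i^{-2}}{q_i-q_i^{-1}},\qquad \Delta E_i=E_i\otimes k_i+k_i^{-1}\otimes E_i. \tag{3.1}$$
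The irreducible module $\mathcal H_\lambda$ has a unit highest weight vector $e_\lambda$ and quantum dimension $d_\lambda=\mathrm{tr}\,q^{2\rho}$. We use highest weights where [JS] uses lowest ones.

The algebra $\mathcal A=\mathcal A_q(K)$ is spanned by the coefficients $c_{x,u}=\langle x,(\cdot)u\rangle$, and $c_{x,u}c_{y,v}=c_{x\otimes y,u\otimes v}$. Its universal and reduced $C^*$-norms coincide and are denoted by $\|\cdot\|$. Put $w_\lambda=c_{e_\lambda,e_\lambda}$, so that $w_\lambda w_\mu=w_{\lambda+\mu}$.

Let $\varepsilon$ be the counit and $\eta$ the Haar state, and put $\|a\|_2^2=\eta(a^*a)$. Coefficients of inequivalent irreducible modules are orthogonal. For $\mathcal H_\nu$ one has
$$\eta(c_{x,u}^*c_{y,v})=d_\nu^{-1}\langle y,q^{-2\rho}x\rangle\langle u,v\rangle. \tag{3.2}$$
If $x,u$ have weights $\mu,\kappa$, then
$$\eta(c_{x,u}\,a)=q^{(2\rho,\mu+\kappa)}\eta(a\,c_{x,u}). \tag{3.3}$$

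Let $\mathcal A^\mu$ be the span of the $c_{x,u}$ with $x$ of weight $\mu$. Define $\partial_i=(F_i\otimes\mathrm{id})\Delta$, that is, $\partial_ic_{x,u}=c_{E_ix,u}$. For $a\in\mathcal A^\mu$ and $b\in\mathcal A^\kappa$, (3.1) gives
$$\partial_i(ab)=q^{(\kappa,\alpha_i)/2}(\partial_ia)\,b+q^{-(\mu,\alpha_i)/2}a\,\partial_ib. \tag{3.4}$$

Fix a proper subset $\Pi_0$ of the simple roots. The quantum flag manifold and its seminorm are
$$\mathcal B=\mathcal A_q(K_0\backslash K)=\{f\in\mathcal A^0:\ \partial_if=0\text{ for }\alpha_i\in\Pi_0\},\qquad \ell(f)=\max_i\|\partial_if\|.$$
Let $\Lambda_0$ be the set of dominant weights orthogonal to $\Pi_0$. For $\lambda\in\Lambda_0$ put $m(\lambda)=\min_{\alpha_i\notin\Pi_0}(\lambda,\alpha_i)$.

For functionals $\varphi,\psi$ write $\varphi*a=(\varphi\otimes\mathrm{id})\Delta a$ and $R_\psi a=(\mathrm{id}\otimes\psi)\Delta a$. The map $R_\psi$ preserves $\mathcal B$, commutes with $\partial_i$ and has norm at most $\|\psi\|$. Since $\psi(\varphi*f)=\varphi(R_\psi f)$, we obtain the slicing principle, used also in [AKK]:
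$$|\varphi(f)|\le\delta\,\ell(f)\ \text{ on }\mathcal B\quad\Longrightarrow\quad\|\varphi*f\|\le\delta\,\ell(f)\ \text{ on }\mathcal B. \tag{3.5}$$

The braiding $\check R:V\otimes W\to W\otimes V$ is an intertwiner. On vectors of weights $\mu,\kappa$ it has the form
$$\check R(x\otimes\xi)=q^{(\mu,\kappa)}\xi\otimes x+D(x\otimes\xi). \tag{3.6}$$
Here $D(x\otimes\xi)$ is a combination of vectors $Y\xi\otimes Xx$, with $X$ and $Y$ monomials of positive degree in the $E_i$ and the $F_i$, respectively. The two terms in (3.6) are therefore orthogonal. The second vanishes if $x$ is a highest weight vector or $\xi$ is a lowest weight vector. On the isotypic component of type $\tau$ in $\mathcal H_\nu\otimes\mathcal H_\zeta$,
$$\check R^*\check R=q^{\Omega(\tau)-\Omega(\nu)-\Omega(\zeta)}. \tag{3.7}$$

Finally, let $\pi_i:\mathcal A\to\mathcal A_{q_i}(SU(2))$ be the restriction to the $i$-th simple root. The $*$-algebra $\mathcal A_q(SU(2))$ is generated by $w=w_{\omega_1}$ and an off-diagonal coefficient $\gamma$. Its standard representation is
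$$w|j\rangle=\sqrt{1-q^{2j+2}}\;|j+1\rangle,\qquad\gamma|j\rangle=q^j|j\rangle,\qquad j\ge0. \tag{3.8}$$

## 4. A uniform gap for the raising operators

In any module, let $P_i$ be the orthogonal projection onto $\ker E_i$, and let $P$ be the projection onto $\bigcap_i\ker E_i$. We shall show that a vector close to every kernel is close to their intersection, with a constant independent of the module. The relative position of such subspaces was studied for $SU_q(3)$ in [VY]. Spectral gaps on irreducible flag manifolds were obtained by a different method in [DOS].

**Lemma 4.1.** *Let $y$ have weight $\mu$.*

*(a) If $\mu_i\ge0$, then*
$$\|(1-P_i)y\|^2\le[\mu_i+2]_i^{-1}\|E_iy\|^2\le q^{(\mu,\alpha_i)}\|E_iy\|^2.$$

*(b) If $E_i^Ny=0$, then $\|E_iy\|^2\le C_N\,q^{-(\mu,\alpha_i)}\|y\|^2$, where $C_N$ may also depend on $N$.*

*Proof.* Decompose the module into $\alpha_i$-strings. On a vector of weight $\mu$ lying $k$ steps below the top of its string, $F_iE_i$ acts by $[k]_i[\mu_i+k+1]_i$. In (a) the nonzero eigenvalues are at least $[\mu_i+2]_i\ge q_i^{-\mu_i}$. In (b) only $k<N$ occurs, and $[n]_i\le q_i^{-n}/(q_i^{-1}-q_i)$. ∎

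From now on in this section $W=\mathcal H_\rho$. By the Weyl character formula,
$$\chi(y):=\mathrm{tr}_W\,q^{2y}=\prod_{\beta>0}2\cosh\bigl(h(y,\beta)\bigr).$$

**Lemma 4.2.** *If $\mu\ne\nu$ is a dominant weight of $\mathcal H_\nu$, then*
$$\chi(\nu+\rho)-\chi(\mu+\rho)\ge(1-e^{-2h\tanh h})\,q^{-2(\nu,\rho)}.$$

*Proof.* The function $\log\chi$ is convex. Its derivative at $y=\mu+\rho$ in the direction $\alpha_i$ is
$$h\sum_{\beta>0}(\beta,\alpha_i)\tanh\bigl(h(y,\beta)\bigr).$$
The term $\beta=\alpha_i$ contributes at least $2h\tanh h$. The reflection $s_i$ permutes the other positive roots. Each pair $\beta,s_i\beta$ contributes a nonnegative amount, because
$$(y,\beta)-(y,s_i\beta)=(\beta,\alpha_i^\vee)(y,\alpha_i)$$
has the sign of $(\beta,\alpha_i)$.

Since $\nu-\mu$ is a nonempty sum of simple roots, convexity gives $\chi(\mu+\rho)\le e^{-2h\tanh h}\chi(\nu+\rho)$. It remains to note that $\chi(\nu+\rho)\ge q^{-2(\nu,\rho)}$. ∎

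**Proposition 4.3.** *For every module and every vector $x$ of dominant weight $\mu$,*
$$\|(1-P)x\|^2\le C\sum_i\|(1-P_i)x\|^2\le C\sum_iq^{(\mu,\alpha_i)}\|E_ix\|^2. \tag{4.1}$$

*Proof.* The second inequality is Lemma 4.1(a). The first is additive over orthogonal direct sums. We may therefore assume that $x\in\mathcal H_\nu$, $\|x\|=1$ and $\mu\ne\nu$. Put
$$\delta=\max_i\|(1-P_i)x\|,\qquad M=q^{-(\nu,\rho)}.$$
We must show that $\delta\ge c$. To do so we estimate the remainder $D$ on $\mathcal H_\nu\otimes W$ from both sides.

*Upper bound.* The highest weights in this tensor product have the form $\nu+\kappa$, with $\kappa$ a weight of $W$. Since $(\nu,\kappa)\ge-(\nu,\rho)$, (3.7) gives $\|\check R\|\le CM$. By the orthogonality in (3.6), all weight vectors $y,\xi$ satisfy
$$\|D(y\otimes\xi)\|\le CM\|y\|\|\xi\|. \tag{4.2}$$

Let $x'=P_ix$, and let $\xi\in W$ have weight $\kappa$. By (3.1),
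$$E_i(x'\otimes\xi)=q^{-(\mu,\alpha_i)/2}x'\otimes E_i\xi,\qquad E_i(\xi\otimes x')=q^{(\mu,\alpha_i)/2}E_i\xi\otimes x'.$$
As $\check R$ commutes with $E_i$, it follows that
$$D(x'\otimes E_i\xi)=q^{(\mu,\alpha_i)/2}E_i\,D(x'\otimes\xi). \tag{4.3}$$
In particular $E_i^{\dim W}$ annihilates $D(x'\otimes\xi)$, which has weight $\mu+\kappa$. Apply Lemma 4.1(b) to the right side of (4.3). The powers of $q^{(\mu,\alpha_i)}$ cancel, and we get
$$\|D(x'\otimes E_i\xi)\|\le C\|D(x'\otimes\xi)\|.$$
Using (4.2) for $y=x-x'$, we conclude that for every $i$
$$\|D(x\otimes E_i\xi)\|\le C\|D(x\otimes\xi)\|+CM\delta\|\xi\|. \tag{4.4}$$

For the lowest weight vector $\xi_0$ of $W$ we have $D(x\otimes\xi_0)=0$. A fixed finite set of vectors $E_{i_1}\cdots E_{i_r}\xi_0$ is a basis of $W$, and remains one for nearby $q$. Iterating (4.4) therefore gives
$$\|D(x\otimes\xi)\|\le CM\delta\|\xi\|\qquad\text{for all }\xi\in W. \tag{4.5}$$

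*Lower bound.* The partial quantum trace
$$Z=(\mathrm{id}\otimes\mathrm{tr})\bigl((1\otimes q^{2\rho})\check R^*\check R\bigr)$$
is an intertwiner of $\mathcal H_\nu$, hence a scalar. Let $\xi_a$ be an orthonormal basis of $W$ with weights $\kappa_a$. By (3.6),
$$Z=\langle x,Zx\rangle=\chi(\mu+\rho)+\sum_aq^{(2\rho,\kappa_a)}\|D(x\otimes\xi_a)\|^2.$$
The same computation with $e_\nu$ in place of $x$ gives $Z=\chi(\nu+\rho)$. Lemma 4.2 and (4.5) now imply $cM^2\le CM^2\delta^2$, as required. ∎

*Remark.* The first inequality in (4.1) fails at $q=1$. For $SU(3)$, take a regular $\nu$ and the weight $\nu-\alpha_1-\alpha_2$. The two kernels are then lines, and the squared cosine of their angle is $\nu_1\nu_2/((\nu_1+1)(\nu_2+1))$. This tends to 1 as $\nu_1,\nu_2\to\infty$.

## 5. The Toeplitz and Hankel operators

Everything in this section except Lemma 5.2 holds also for $q=1$.

Let $\lambda\in\Lambda_0$. Choose an orthonormal basis $v_1=e_\lambda,v_2,\dots$ of $\mathcal H_\lambda$ with weights $\kappa_b$, and write $s_u=c_{e_\lambda,u}$. The coherent state and the symbol of [JS] are
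$$\Gamma=\sum_bv_b\otimes s_{v_b}^*,\qquad \langle\Gamma,u\rangle=s_u,\qquad\sigma_\lambda(A)=\langle\Gamma,A\Gamma\rangle=\sum_bs_{Av_b}s_{v_b}^*.$$
The map $\sigma_\lambda$ is unital and completely positive. It is injective and takes values in $\mathcal B$ [JS, Propositions 5.2 and 5.3].

By (3.2),
$$\|s_u\|_2=\|w_\lambda\|_2\|u\|,\qquad\|w_\lambda\|_2^2=q^{-(2\rho,\lambda)}/d_\lambda. \tag{5.1}$$
Inserting $\sum_bs_{v_b}s_{v_b}^*=1$ in front of $a^*a$ and using (3.3), we also get
$$\|a\|_2^2=\sum_bq^{(2\rho,\lambda+\kappa_b)}\|a\,s_{v_b}\|_2^2,\qquad a\in\mathcal A. \tag{5.2}$$

Let $p_\lambda$ be the orthogonal projection of $\mathcal A$ onto $\{s_u:u\in\mathcal H_\lambda\}$. This is the projection given by the reproducing kernel. For $y$ of weight $\lambda$ one has $p_\lambda c_{y,v}=c_{Py,v}$. For $f\in\mathcal B$, define the Toeplitz and Hankel operators by
$$s_{T_\lambda(f)u}=p_\lambda(fs_u),\qquad J_\lambda(f)u=\|w_\lambda\|_2^{-1}(1-p_\lambda)(fs_u).$$
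The map $T_\lambda$ is unital and completely positive, and
$$T_\lambda(f^*g)-T_\lambda(f)^*T_\lambda(g)=J_\lambda(f)^*J_\lambda(g). \tag{5.3}$$
We shall also use the state $\eta_\lambda(a)=\eta(w_\lambda^*aw_\lambda)/\|w_\lambda\|_2^2$. On $\mathcal B$ it equals $\langle e_\lambda,T_\lambda(\cdot)e_\lambda\rangle$.

**Lemma 5.1.** *The map $T_\lambda$ is onto, and $\sigma_\lambda T_\lambda(f)=\eta_\lambda*f$. If $x$ is $K_0$-invariant, then*
$$\eta_\lambda(c_{x,u})=\langle P(x\otimes e_\lambda),u\otimes e_\lambda\rangle. \tag{5.4}$$

*Proof.* Coefficients with $K_0$-invariant $x$ span $\mathcal B$. Write $P(x\otimes e_\lambda)=\sum_ax_a\otimes v_a$. By unitarity,
$$\sigma_\lambda T_\lambda(c_{x,u})=\sum_{a,b}c_{x_a,u}\,c_{v_a,v_b}\,c_{v_1,v_b}^*=c_{x_1,u}.$$
Since $\varepsilon(\sigma_\lambda(A))=\langle e_\lambda,Ae_\lambda\rangle$, applying $\varepsilon$ gives $\eta_\lambda(c_{x,u})=\langle x_1,u\rangle$. This is (5.4). It also shows that $\eta_\lambda*c_{x,u}=c_{x_1,u}$.

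Next, (3.3) and (5.1) give
$$\eta(\sigma_\lambda(A)f)=d_\lambda^{-1}\,\mathrm{tr}\bigl(q^{2\rho}A\,T_\lambda(f)\bigr).$$
Suppose the right side vanishes for all $f$. Taking $f=\sigma_\lambda(A)^*$ yields $\sigma_\lambda(A)=0$, so $A=0$. Hence $T_\lambda$ is onto. ∎

**Lemma 5.2.** *For $f\in\mathcal B$ one has $\|J_\lambda(f)\|\le Cq^{m(\lambda)}\ell(f)$.*

*Proof.* Expand $a\in\mathcal A^\lambda$ as $\sum_{\nu,b}c_{x_{\nu b},v_{\nu b}}$, where $(v_{\nu b})_b$ is an orthonormal basis of $\mathcal H_\nu$ and each $x_{\nu b}$ has weight $\lambda$. By (3.2),
$$\|(1-p_\lambda)a\|_2^2=q^{-(2\rho,\lambda)}\sum_{\nu,b}\frac{\|(1-P)x_{\nu b}\|^2}{d_\nu},\qquad
\|\partial_ia\|_2^2=q^{-(2\rho,\lambda+\alpha_i)}\sum_{\nu,b}\frac{\|E_ix_{\nu b}\|^2}{d_\nu}. \tag{5.5}$$
Thus (4.1) implies
$$\|(1-p_\lambda)a\|_2^2\le C\sum_iq^{(\lambda,\alpha_i)}\|\partial_ia\|_2^2.$$
Take $a=fs_u$. Since $\partial_is_u=0$, (3.4) reads
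$$\partial_i(fs_u)=q^{(\lambda,\alpha_i)/2}(\partial_if)\,s_u. \tag{5.6}$$
Hence $\|J_\lambda(f)\|^2\le C\sum_iq^{2(\lambda,\alpha_i)}\|\partial_if\|^2$. The terms with $\alpha_i\in\Pi_0$ vanish. ∎

**Lemma 5.3.** *For $\lambda,\mu\in\Lambda_0$ and $f\in\mathcal B$,*
$$|\eta_{\lambda+\mu}(f)-\eta_\lambda(f)|\le q^{-(\rho,\mu)}(d_{\lambda+\mu}/d_\lambda)^{1/2}\,\|J_\lambda(f)\|.$$

*Proof.* Write $fw_\lambda=s_u+r$, where $u=T_\lambda(f)e_\lambda$ and $\|r\|_2\le\|J_\lambda(f)\|\,\|w_\lambda\|_2$. Multiplying on the right by $w_\mu$ gives
$$fw_{\lambda+\mu}=s_uw_\mu+rw_\mu.$$
Let $\iota:\mathcal H_{\lambda+\mu}\to\mathcal H_\lambda\otimes\mathcal H_\mu$ be the isometric intertwiner with $\iota e_{\lambda+\mu}=e_\lambda\otimes e_\mu$. Then $s_uw_\mu=c_{e_{\lambda+\mu},\,\iota^*(u\otimes e_\mu)}$, and so
$$\eta(w_{\lambda+\mu}^*s_uw_\mu)=\|w_{\lambda+\mu}\|_2^2\langle e_\lambda,u\rangle=\|w_{\lambda+\mu}\|_2^2\,\eta_\lambda(f).$$
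By the Cauchy–Schwarz inequality, the difference in question is at most $\|rw_\mu\|_2/\|w_{\lambda+\mu}\|_2$. The first term of (5.2), written for $\mu$, gives $\|rw_\mu\|_2\le q^{-(2\rho,\mu)}\|r\|_2$. Substituting (5.1) finishes the proof. ∎

## 6. The correspondence principle on a general flag manifold

We can now prove the main result.

**Proposition 6.1.** *Let $0<q<1$. For all $\lambda\in\Lambda_0$ and $f,g\in\mathcal B$,*
$$\|\sigma_\lambda T_\lambda(f)-f\|\le Cq^{m(\lambda)}\ell(f), \tag{6.1}$$
$$\|T_\lambda(f^*g)-T_\lambda(f)^*T_\lambda(g)\|\le Cq^{2m(\lambda)}\ell(f)\ell(g), \tag{6.2}$$
$$\|f\|-Cq^{m(\lambda)}\ell(f)\le\|\sigma_\lambda T_\lambda(f)\|\le\|T_\lambda(f)\|\le\|f\|. \tag{6.3}$$

*Proof.* Inequality (6.2) follows from (5.3) and Lemma 5.2.

Put $\mu=\sum_{\alpha_i\notin\Pi_0}\omega_i$. Then $m(\lambda+k\mu)\ge m(\lambda)+k$, and $d_{\nu+\mu}\le d_\nu d_\mu$ for every dominant $\nu$. By Lemmas 5.2 and 5.3,
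$$|\eta_{\lambda+(k+1)\mu}(f)-\eta_{\lambda+k\mu}(f)|\le Cq^{m(\lambda)+k}\ell(f). \tag{6.4}$$

To identify the limit, let $x$ be $K_0$-invariant and $\nu\in\Lambda_0$. By (4.1) and (3.1),
$$\|(1-P)(x\otimes e_\nu)\|^2\le Cq^{2m(\nu)}\sum_i\|E_ix\|^2.$$
Thus (5.4) shows that $\eta_\nu\to\varepsilon$ pointwise on $\mathcal B$ as $m(\nu)\to\infty$.

Summing (6.4) over $k\ge0$ gives
$$|\eta_\lambda(f)-\varepsilon(f)|\le Cq^{m(\lambda)}\ell(f).$$
Now (6.1) follows from (3.5) and Lemma 5.1. It implies (6.3), because $\sigma_\lambda$ and $T_\lambda$ are contractions. ∎

The two rates are optimal. The first cannot be improved even if $T_\lambda$ is replaced by another map.

**Proposition 6.2.** *(a) For every $\lambda\in\Lambda_0$ there is a nonconstant $f=f^*\in\mathcal B$ such that*
$$\|\sigma_\lambda(A)-f\|\ge c\,q^{m(\lambda)}\ell(f)\qquad\text{for all }A\in\mathrm{Lin}(\mathcal H_\lambda).$$

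*(b) If $f\in\mathcal B$ and $\partial_if\ne0$, there is $c_f>0$ such that*
$$\|T_\lambda(f^*f)-T_\lambda(f)^*T_\lambda(f)\|\ge c_f\,q^{2(\lambda,\alpha_i)}\qquad\text{for all }\lambda\in\Lambda_0.$$

*Proof.* (a) Choose $\alpha_i\notin\Pi_0$ with $(\lambda,\alpha_i)=m(\lambda)$. Put $n=\lambda_i$, $z=w_{(n+1)\omega_i}$ and $f=zz^*$. We have $z^*=c_{y,y}$, where $y$ is a unit lowest weight vector of weight $-(n+1)\omega_i$. Since $\|E_jy\|^2=\delta_{ij}[n+1]_i$, (3.4) gives
$$\ell(f)\le q_i^{-(n+1)/2}[n+1]_i^{1/2}\le Cq^{-m(\lambda)}.$$
It therefore suffices to bound $\delta=\|\sigma_\lambda(A)-f\|$ below by a constant.

Apply $\pi_i$, and take the $j$-th diagonal entry in the representation (3.8). Put $t=q_i^2$. The entry of $f$ is $\prod_{r=0}^n(1-t^{j-r})$. It vanishes for $0\le j\le n$ and tends to 1 as $j\to\infty$.

The element $\pi_i\sigma_\lambda(A)$ is a combination of words of length $2n$ in $w,\gamma$ and their adjoints. By (3.8) its entry is $p(t^j)$, for a polynomial $p$ of degree at most $n$. Hence
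$$|p(t^j)|\le\delta\quad(0\le j\le n),\qquad |p(0)-1|\le\delta.$$
Lagrange interpolation gives
$$|p(0)|\le\delta\sum_{j=0}^n\ \prod_{\substack{0\le k\le n\\ k\ne j}}\frac{t^k}{|t^k-t^j|}\le\delta\prod_{r\ge1}(1-t^r)^{-2}\sum_{r\ge0}t^{r(r+1)/2}\le C\delta.$$
Thus $\delta\ge1/(1+C)$.

(b) Choose $N\ge1$ with $\partial_i^Nf=0$, and put $r=(1-p_\lambda)(fs_u)$. By (5.6), $\partial_ir=q^{(\lambda,\alpha_i)/2}(\partial_if)s_u$ and $\partial_i^Nr=0$. Lemma 4.1(b) and (5.5) give
$$\|r\|_2^2\ge c_N\,q^{2(\lambda,\alpha_i)}\|(\partial_if)s_u\|_2^2.$$
By (5.1) and (5.2), $\|\partial_if\|_2^2$ is a convex combination of the numbers $\|(\partial_if)s_{v_b}\|_2^2/\|w_\lambda\|_2^2$. Choosing $u=v_b$ for the largest of these, we obtain
$$\|J_\lambda(f)\|^2\ge c_N\,q^{2(\lambda,\alpha_i)}\|\partial_if\|_2^2.$$
Now use (5.3). ∎

## 7. Highest weight vectors in tensor products

The conjecture of [BGN], as described in the introduction of that paper, concerns $\mathcal H_\zeta\otimes\mathcal H_{n\zeta}$ for large $n$. It has two parts:

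1. Every highest weight vector is close to a vector of the form $\xi\otimes e_{n\zeta}$.
2. Such vectors with $\xi\perp e_\zeta$ are almost orthogonal to the component $\mathcal H_{(n+1)\zeta}$.

Their deformation parameter is our $q^{-1}$. We prove both assertions in operator norm for $0<q\le1$. The method is an exact identity coming from the Casimir element, similar in spirit to its use for fusion operators in [ABRR].

Put $\{t\}=(q^{-t}-1)/(q^{-1}-1)$, with $\{t\}=t$ at $q=1$. Fix a dominant $\zeta\ne0$. Recall that $\Omega(\kappa)\le\Omega(\zeta)$ for all weights $\kappa$ of $\mathcal H_\zeta$, and let $b$ be the largest difference $\Omega(\zeta)-\Omega(\kappa)$. Set
$$V_0=\{\xi\in\mathcal H_\zeta:\ E_i\xi=0\text{ for }\alpha_i\in\Pi_0\}.$$
In $\mathcal H_\zeta\otimes\mathcal H_\lambda$, let $Q_\tau$ be the isotypic projections, and let $P_\infty$ be the projection onto $V_0\otimes e_\lambda$.

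**Proposition 7.1.** *Let $0<q\le1$, $\lambda\in\Lambda_0$ and $m=m(\lambda)>b$. Then*
$$\|P-P_\infty\|^2\le\frac{\{b\}}{\{2m-b\}}. \tag{7.1}$$
*If moreover $\zeta\in\Lambda_0$ and $\xi\perp e_\zeta$, then*
$$\|Q_{\lambda+\zeta}(\xi\otimes e_\lambda)\|^2\le\frac{\{b\}}{\{2m\}}\,\|\xi\|^2. \tag{7.2}$$

*Proof.* All these projections preserve weights, so it suffices to test them on weight vectors. Let $\xi$ be a unit vector of weight $\kappa$, and put $y=\xi\otimes e_\lambda$.

For $q<1$ we have $\check R(e_\lambda\otimes\xi)=q^{(\lambda,\kappa)}y$. Computing $\|\check R^{-1}y\|^2$ by (3.7) gives
$$\sum_\tau q^{\Omega(\lambda+\kappa)-\Omega(\tau)}\|Q_\tau y\|^2=q^{\Omega(\kappa)-\Omega(\zeta)}.$$
Subtracting $\sum_\tau\|Q_\tau y\|^2=1$, we obtain
$$\sum_\tau\{\Omega(\tau)-\Omega(\lambda+\kappa)\}\,\|Q_\tau y\|^2=\{\Omega(\zeta)-\Omega(\kappa)\}\le\{b\}. \tag{7.3}$$
At $q=1$ the same identity holds, because the quadratic Casimir has expectation $\Omega(\zeta)+\Omega(\lambda)+2(\lambda,\kappa)$ in $y$. All terms in (7.3) are nonnegative, since $Q_\tau y\ne0$ forces $\lambda+\kappa$ to be a weight of $\mathcal H_\tau$.

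Suppose $\zeta\in\Lambda_0$ and $\kappa\ne\zeta$. Then $\zeta-\kappa$ involves a simple root outside $\Pi_0$, so $\Omega(\lambda+\zeta)-\Omega(\lambda+\kappa)\ge2m$. This proves (7.2).

Now let $\xi\in V_0$. Suppose that $Q_\tau y\ne0$ and $\theta=\tau-\lambda-\kappa\ne0$. The vector $Q_\tau y$ is killed by the $E_i$ with $\alpha_i\in\Pi_0$, but it is not a highest weight vector. Hence $\theta$ involves a simple root outside $\Pi_0$. Since $\kappa+\theta=\tau-\lambda$ is a weight of $\mathcal H_\zeta$,
$$\Omega(\tau)-\Omega(\lambda+\kappa)=2(\lambda,\theta)+\Omega(\kappa+\theta)-\Omega(\kappa)\ge2m-b.$$
Thus (7.3) gives
$$\|(1-P)P_\infty\|^2\le\{b\}/\{2m-b\}<1. \tag{7.4}$$

It remains to compare ranks. Pairing the second tensor factor with $e_\lambda$ maps highest weight vectors into $V_0$, because $F_i(\xi\otimes e_\lambda)=F_i\xi\otimes e_\lambda$ for all $\xi$ and all $\alpha_i\in\Pi_0$. This map is injective, because $\mathcal H_\zeta\otimes e_\lambda$ generates the tensor product under the $F_i$. Hence $\operatorname{rank}P\le\operatorname{rank}P_\infty$, and (7.4) forces equality. For projections of equal finite rank, $\|P-P_\infty\|=\|(1-P)P_\infty\|$. ∎

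Take $\lambda=n\zeta$, and let $\Pi_0$ consist of the simple roots orthogonal to $\zeta$. Both conjectured properties follow, with errors $O(q^{n\,m(\zeta)})$ for $q<1$ and $O(n^{-1/2})$ for $q=1$. The proof applies unchanged to semisimple $K$. These are the properties from which [BGN] derives the description of the Cuntz–Pimsner algebras of the systems $(\mathcal H_{n\zeta})_n$.

## 8. Coherent states and non-commutative metric geometry

We use Rieffel's terminology [R1], and seminorms are now taken on self-adjoint elements. A *Lip-norm* is a seminorm $L$ that vanishes exactly on the constants and whose unit ball is totally bounded modulo constants. The formula
$$\sup\{|\varphi(f)-\psi(f)|:L(f)\le1\}$$
then metrizes the weak$^*$ topology on states, and one speaks of a *compact quantum metric space*.

The quantum Gromov–Hausdorff distance $\mathrm{dist}_Q$ of two such spaces is the infimum of the Hausdorff distances of their state spaces. The infimum runs over Lip-norms on the direct sum which have the two given ones as quotients.

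**Proposition 8.1.** *Let $0<q<1$. Let $L$ be a seminorm on $\mathcal B$ with $L(1)=0$ and $\ell\le aL$ for some $a>0$. Then $L$ is a Lip-norm. With $L_\lambda(A)=\inf\{L(f):T_\lambda(f)=A\}$, one has*
$$\mathrm{dist}_Q\bigl((\mathrm{Lin}(\mathcal H_\lambda),L_\lambda),(\mathcal B,L)\bigr)\le Ca\,q^{m(\lambda)}.$$

*Proof.* For $\lambda=0$, (6.1) reads $\|f-\eta(f)1\|\le CaL(f)$. So $L$ vanishes only on constants, and its unit ball is bounded modulo constants. For general $\lambda$, (6.1) places this ball within $Caq^{m(\lambda)}$ of a finite dimensional space. Hence the ball is totally bounded modulo constants. By Lemma 5.1, $L_\lambda$ is finite, and it is a Lip-norm as a quotient of one.

For $\delta>0$, consider the Lip-norm
$$\max\bigl\{L(f),\ L_\lambda(A),\ \delta^{-1}\|T_\lambda(f)-A\|\bigr\}$$
on the direct sum. Its quotients are $L$ and $L_\lambda$. A state $\psi$ on the matrix algebra lies within $\delta$ of $\psi\circ T_\lambda$. A state $\varphi$ on $\mathcal B$ lies within $Caq^{m(\lambda)}+\delta$ of $\varphi\circ\sigma_\lambda$, because
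$$\|f-\sigma_\lambda(A)\|\le\|f-\sigma_\lambda T_\lambda(f)\|+\|T_\lambda(f)-A\|.$$
Let $\delta\to0$. ∎

*Remark.* Besides $\ell$ itself, the proposition covers every gradient seminorm
$$L(f)=\Bigl\|\sum_a(X_a*f)^*(X_a*f)\Bigr\|^{1/2}. \tag{8.1}$$
Here the $X_a$ are finitely many polynomials in the $F_j$ without constant term, whose span contains the $F_i$ with $\alpha_i\notin\Pi_0$. On an irreducible flag manifold, the $X_a$ may be chosen to represent a basis of the corresponding half of the Heckenberger–Kolb tangent space [HK]. Thus the canonical calculus defines a compact quantum metric on all quantum Grassmannians and on all the other irreducible quantum flag manifolds.

## 9. Dependence on the deformation parameter

Now let $q$ vary in $(0,1]$, and write $\mathcal B_q$ for $\mathcal B$. The modules $\mathcal H_\nu$ can be realized on fixed Hilbert spaces, with fixed weight spaces and with generators continuous in $q$. This identifies all the $\mathcal A_q(K)$ as coalgebras.

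We call a section $q\mapsto a_q$ continuous if it is a continuous map into a finite dimensional subspace. Products, adjoints and the restrictions $\pi_i$ preserve continuity, and $\|a_q\|$ is a continuous function of $q$; see [NT2, Section 1].

For a finite set $\Phi$ of dominant weights, let $\mathcal A(\Phi)$ be the span of the corresponding coefficients. We take $\Phi$ to contain 0 and to be closed under duals. The spaces $\mathcal B_q(\Phi)=\mathcal B_q\cap\mathcal A(\Phi)$ are kernels of a continuous family of maps and have constant dimension. They therefore admit continuous local frames.

We need approximations that are uniform near $q=1$, and we start with rank one. A qualitative version of the next lemma is in [AKK].

**Lemma 9.1.** *Let $K=SU(2)$, $0<q\le1$ and $n\ge2$, and put $\eta_n=\eta_{n\omega_1}$. For $f\in\mathcal A^0$,*
$$|\eta_n(f)-\varepsilon(f)|\le11\,n^{-1/2}\ell(f).$$

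*Proof.* Here $P=P_1$. In the proof of Lemma 5.2, use the first inequality of Lemma 4.1(a), which holds also at $q=1$. This gives
$$\|J_{n\omega_1}(f)\|^2\le q^n\ell(f)^2/[n+2]\le q^n\ell(f)^2/n.$$
For $k\le n/2$ we have $[n+k+1]/[n+1]\le2q^{-k}$. Lemma 5.3 then yields
$$|\eta_{n+k}(f)-\eta_n(f)|\le\sqrt{2/n}\;q^{n/2-k}\ell(f)\le\sqrt{2/n}\;\ell(f).$$
Sum these bounds along the sequence $n_0=n$, $n_{j+1}=n_j+\lfloor n_j/2\rfloor\ge\frac43n_j$. The states converge to $\varepsilon$ by (5.4) and (7.1), and $\sqrt2/(1-\sqrt{3/4})<11$. ∎

To pass to higher rank, fix a reduced word $s_{i_1}\cdots s_{i_N}$ for the longest element of the Weyl group. Let $\pi_{\mathbb T}$ be the restriction to the maximal torus $\mathbb T$. With $\Delta^{(N)}$ the iterated coproduct, put
$$\Theta=(\pi_{i_1}\otimes\dots\otimes\pi_{i_N}\otimes\pi_{\mathbb T})\,\Delta^{(N)}.$$
Let $\tilde\eta$ be the product of the Haar states on the target of $\Theta$. The formula of Reshetikhin and Yakimov [RY, Proposition 4.3 and Theorem 5.2] can be written as
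$$\eta(a)=\tilde\eta\bigl(G_q\Theta(a)\bigr),\qquad G_q=\bigotimes_{k=1}^N\frac{(\gamma^*\gamma)^{r_k}}{\eta((\gamma^*\gamma)^{r_k})}\otimes1, \tag{9.1}$$
where $r_k=(s_{i_{k+1}}\cdots s_{i_N}\rho,\alpha_{i_k}^\vee)-1\ge0$.

In [RY] each factor is a weighted trace in the representation (3.8). The Haar state of $SU_q(2)$ contains in addition an average over a circle. A torus character moves past such a trace by a simple reflection, so these extra averages are absorbed in the integral over $\mathbb T$. By continuity, (9.1) holds also at $q=1$.

**Lemma 9.2.** *Let $q_0\in(0,1]$ and $\delta>0$. There is a finite set $\Phi$ such that, for all $q$ near $q_0$ and all $f\in\mathcal B_q$, some $g\in\mathcal A(\Phi)$ satisfies*
$$\|f-g\|\le\delta\bigl(\ell(f)+\|f\|\bigr).$$

*Proof.* For $q_0<1$, take $g=\sigma_\lambda T_\lambda(f)$ with $m(\lambda)$ large and use (6.1).

Let $q_0=1$. Choose $n\ge2$ with $11Nn^{-1/2}\le\delta$. Let $\varphi_q$ be the convolution product of the states $\eta_n\circ\pi_{i_1},\dots,\eta_n\circ\pi_{i_N}$ and the Haar state of $\mathbb T$. Convolution by each of these states is a contraction of $\mathcal A$. The last one fixes $f$. Each of the others moves $f$ by at most $11n^{-1/2}\ell(f)$, by Lemma 9.1 and (3.5). Therefore
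$$\|\varphi_q*f-f\|\le\delta\,\ell(f). \tag{9.2}$$
By (3.3), $\varphi_q=\tilde\eta(Y_q\Theta(\cdot))$, where
$$Y_q=\bigotimes_{k=1}^N\frac{w^nw^{*n}}{\eta(w^nw^{*n})}\otimes1.$$

At $q=1$, the map $\Theta$ is the pullback under the multiplication $SU(2)^N\times\mathbb T\to K$. Consider the set of full measure on which all $\gamma(u_k)\ne0$. There, by the Bott–Samelson parametrization of the big Bruhat cell, the product $u_1\cdots u_Nt$ determines each $u_k$ up to torus factors on both sides. In particular it determines each $|\gamma(u_k)|$.

The function $Y_1/G_1$ depends only on these moduli, so it is the pullback of a Borel function on $K$. That function is square integrable for the image of the finite measure $G_1^2\,d\tilde\eta$. Since $\mathcal A_1(K)$ is dense in this $L^2$-space, there is $a\in\mathcal A_1(K)$ with
$$\tilde\eta\bigl(|G_1\Theta(a)-Y_1|^2\bigr)<\delta^2.$$

Regard $a$ as a constant section and put $y_q=G_q\Theta(a)-Y_q$. By continuity, $\tilde\eta(y_qy_q^*)<\delta^2$ for $q$ near 1. By (9.1) and the Cauchy–Schwarz inequality, the functional
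$$\eta(a\,\cdot)-\varphi_q=\tilde\eta\bigl(y_q\Theta(\cdot)\bigr)$$
has norm at most $\delta$. Together with (9.2), this proves the required estimate for $g=\eta(a\,\cdot)*f$. By orthogonality, $g\in\mathcal A(\Phi)$ as soon as $a\in\mathcal A(\Phi)$. ∎

Call a family of seminorms $L_q$ on $\mathcal B_q$ *admissible* if:

1. $L_q(1)=0$, and $\ell\le aL_q$ with $a$ locally bounded on $(0,1]$;
2. $L_q(R_\psi f)\le L_q(f)$ for every state $\psi$;
3. $L_q(f_q)$ is continuous in $q$ for continuous sections $f_q$.

The family $\ell$ is admissible. So is (8.1), if the coefficients of the $X_a$ are continuous in $q$ and nonzero multiples of the $F_i$, $\alpha_i\notin\Pi_0$, occur among the $X_a$. In that case condition 2 follows from the Schwarz inequality for $R_\psi$.

**Proposition 9.3.** *For every flag manifold and every admissible family, the compact quantum metric spaces $(\mathcal B_q,L_q)$ depend continuously on $q\in(0,1]$ with respect to $\mathrm{dist}_Q$.*

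*Proof.* We reduce to finite dimensions by convolution, as in [Li, AKK]. Fix $q_0$ and $0<\delta\le1$, and take $\Phi$ from Lemma 9.2.

At $q_0$, the counit is a state on the reduced $C^*$-algebra. It is therefore a weak$^*$ limit of states $\sum_j\eta(b_j^*\cdot b_j)$, with finitely many $b_j\in\mathcal A$. Choose one close to $\varepsilon$ on $\mathcal A(\Phi)$, regard the $b_j$ as constant sections, and normalize. For $q$ near $q_0$ we obtain states $\psi_q$ such that $R=R_{\psi_q}$ satisfies $\|Rg-g\|\le\delta\|g\|$ on $\mathcal A(\Phi)$. Moreover, $R$ maps $\mathcal B_q$ into $\mathcal B_q(\Phi')$ for a fixed finite set $\Phi'$. With $g$ as in Lemma 9.2,
$$\|Rf-f\|\le2\|f-g\|+\delta\|g\|\le4\delta\bigl(\ell(f)+\|f\|\bigr). \tag{9.3}$$

First take $\delta=1/8$. A highest weight vector of weight zero is invariant, so $\ell$ is a norm on the fixed finite dimensional space $\mathcal A^0\cap\mathcal A(\Phi')\cap\ker\eta$. By continuity, $\|\cdot\|\le M\ell$ on this space for some $M$ and all $q$ near $q_0$. If $\eta(f)=0$, then $\eta(Rf)=0$ and $\|Rf\|\le M\ell(f)$. Hence (9.3) gives $\|f\|\le(2M+1)\ell(f)$.

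Return to arbitrary $\delta$, and apply (9.3) to $f-\eta(f)1$. For $q$ near $q_0$ we get
$$\|Rf-f\|\le M'\delta\,L_q(f),\qquad L_q(Rf)\le L_q(f), \tag{9.4}$$
with $M'$ independent of $\delta$. In particular, $L_q$ is a Lip-norm also at $q=1$.

By [R1, Proposition 8.5], the two inequalities (9.4) imply
$$\mathrm{dist}_Q\bigl(\mathcal B_q,\mathcal B_q(\Phi')\bigr)\le M'\delta.$$
A continuous self-adjoint frame containing 1 identifies the spaces $\mathcal B_q(\Phi')$ with one finite dimensional space, on which the order-unit norms and the Lip-norms depend continuously on $q$. Such a family is continuous for $\mathrm{dist}_Q$ [R1, Theorem 11.2]. Therefore
$$\limsup_{q\to q_0}\mathrm{dist}_Q(\mathcal B_q,\mathcal B_{q_0})\le2M'\delta,$$
and $\delta$ was arbitrary. ∎

*Remark.* In (8.1), choose the $X_a$ to be normalized iterated commutators which at $q=1$ form an orthonormal basis of the negative root spaces outside $K_0$. Then $L_1(f)$ is a constant multiple of $\sup|\nabla f|$ for the normal Riemannian metric on $K_0\backslash K$. Thus every classical flag manifold with this metric is the quantum Gromov–Hausdorff limit of its $q$-deformations.
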